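\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Nonlinear stability of hydromagnetic shock waves of arbitrary strength in a cold weakly collisional plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Adlam-Allen model with collisional damping supports traveling shock waves whose robustness has so far been inferred from simulations. We prove that every monotonic shock of this model is nonlinearly stable, at every Mach number, and that stability persists for an interval of damping strengths in the oscillatory regime. Perturbations need only be small in a Sobolev norm, with no zero-mass or integrability condition. The proof connects the model exactly to a linear system for its fluxes, constructs an explicit weighted energy for that system, and joins it to the physical energy far from the shock. The velocity and the magnetic field converge uniformly to the shifted wave. The density can retain a stationary imprint of the perturbation.
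\end{abstract}

\maketitle

\section{Introduction}

In 1958 Adlam and Allen found that a cold collisionless plasma can carry solitary waves across a magnetic field~\cite{AA}. Friction between electrons and ions turns these pulses into shocks, a mechanism described by Tidman and Krall~\cite{TK}. Recent work on the undamped model has addressed its solitary and periodic waves~\cite{Allen2020} and its Riemann problem~\cite{Yang}. Calabrese {\it et al.}~\cite{Cal} derived the Adlam-Allen model with damping (AAD), reduced it formally to the Korteweg-de Vries-Burgers (KdVB) equation, and identified oscillatory and monotonic shocks in the phase plane. They simulated these waves at Mach number $1.5$ and left their stability open. We know of no later stability theorem for them, even at small amplitude.

More is known for related equations. The KdVB shocks~\cite{BS} are stable when monotonic~\cite{Pego} or mildly oscillatory~\cite{Khodja}, and recent results cover large perturbations in explicit oscillatory ranges~\cite{BBHY,CEKS,CES}. That equation, however, describes only weak unidirectional AAD waves. For systems, the antiderivative method~\cite{MN,Goodman} reaches arbitrarily strong barotropic Navier-Stokes shocks under perturbations of zero mass~\cite{VY,HH}. Weighted relative entropy with a shift avoids the mass condition for weak shocks~\cite{KV}, and orbital stability at arbitrary strength has very recently been obtained for the same equations~\cite{NS1,NS2}. The general large-amplitude theory~\cite{MZ} assumes spectral stability, and it requires dissipation to act on every characteristic field. The latter property fails for the AAD model, where any density distribution at rest in a uniform field is a steady state.

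Here we prove nonlinear stability for the full AAD model, for all monotonic shocks and for oscillatory ones near the threshold. The argument is entirely analytical. It borrows flux variables from Evans function computations~\cite{BHLZ}, characteristic weights from~\cite{Goodman}, and a compensating term from~\cite{SK}. Profile-dependent changes of variables have also been used to prove spectral stability of strong gas shocks~\cite{Hum}.

Section II describes the shocks and states the theorem. Section III derives the linear system for the fluxes and its energy. Section IV returns to the nonlinear model and completes the proof, and Section V lists what remains open.

\section{The model and its shock waves}

In the Lagrangian coordinate $x$, the inverse density $R$, velocity $v$ and magnetic field $B$ obey
\[
R_t=v_x,\qquad v_t=-BB_x,\qquad (RB-B_{xx})_t=kB_{xx},
\]
where $k>0$ is the damping. Eliminating $v$ gives the equations of~\cite{Cal}. We consider shocks moving to the right with speed (Mach number) $c>1$ into the state $(1,0,1)$. Left-moving shocks follow from $(x,v)\mapsto(-x,-v)$. Measuring $x$ in units of $k/c$, $t$ in units of $k/c^2$, and $v,B$ in units of $c$, we obtain
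\begin{equation}\label{model}
R_t=v_x,\qquad v_t=-BB_x,\qquad Q_t=B_{xx},\qquad Q=RB-\delta B_{xx},
\end{equation}
with $\delta=c^2/k^2$. The shock speed is now $1$ and the upstream field is $\eps=1/c$.

\subsection{The traveling waves}

A wave depending on $\xi=x-t$ satisfies $v=1-R$, $Q=\eps-B'$ and
\begin{equation}\label{ode}
R=1+\tfrac12(\eps^2-B^2),\qquad \delta B''-B'=f(B):=RB-\eps .
\end{equation}
The cubic $f$ is strictly concave for $B>0$, with $f'=R-B^2$. Its positive zeros are $\eps$ and $B_-\in(1,\sqrt2)$, where $B_-(B_-+\eps)=2$.

The point $B=\eps$ is a saddle. Follow backwards in $\xi$ the branch of its stable manifold with $B>\eps$. The energy $\delta B'^2/2-\int_\eps^Bf$ has derivative $B'^2$, so this orbit stays bounded, remains in $B>\eps$, and tends to $B_-$. The other branch remains in $B<\eps$. Thus the shock joining $B_-$ to $\eps$ exists for all $c>1$, $k>0$ and is unique up to translation. Put
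\[
\lambda=-f'(B_-)=2-\eps(B_-+1/B_-)\in(0,2),\qquad \delta_{cr}=1/(4\lambda).
\]
For $\delta>\delta_{cr}$ the point $B_-$ is a spiral and the shock oscillates, as found in~\cite{Cal}. The opposite condition $\delta\le\delta_{cr}$ reads
\[
k\ge k_{cr}(c)=\big(8c^2+1-3\sqrt{8c^2+1}\big)^{1/2}.
\]

For $\delta\le\delta_{cr}$ monotonicity is classical, since \eqref{ode} is a front equation of Fisher-KPP type~\cite{KPP}. We need a quantitative form of it. Define
\[
g=-B',\quad \rho=-g'/g,\quad \tau=1+\delta\rho,\quad \gamma=g/B,\quad s=B^2,\quad P=1-s/2,\quad F=f/B .
\]
Then $R=P+\eps^2/2$, and \eqref{ode} gives $F=\gamma\tau$ and $\delta g''-g'=f'g$. We claim that
\begin{equation}\label{prof1}
g>0,\qquad \rho'>0,\qquad \rho<1,\qquad \tau>\tfrac12,\qquad \rho\tau>R-s .
\end{equation}
As $\xi\to\infty$, $\rho$ tends to the root $\rho_+\in(0,1)$ of $\delta\rho^2+\rho=1-\eps^2$. Let $(\xi_0,\infty)$ be the maximal interval on which $g>0$ and $\tau>1/2$. There $f=\tau g>0$, so $B<B_-$. The function $y=\delta\rho'=\rho\tau-f'(B)$ tends to zero at $+\infty$ and satisfies
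\[
y'=(2\tau-1)y/\delta-3Bg .
\]
If $y\le0$ somewhere, it decreases strictly from then on, which is impossible. Hence $y>0$, $\rho$ is bounded, and $g$ cannot vanish at a finite $\xi_0$. Nor can $\tau(\xi_0)=1/2$, since then $B(\xi_0)<B_-$ and $y(\xi_0)=-1/(4\delta)-f'(B)<0$. This proves \eqref{prof1}.

It follows that all derivatives of the profile are $O(g)$, as is its distance from the end state on each half-line. Also $g\le Ce^{-\mu|\xi|}$ for some $\mu>0$. The function $\rho$ has exactly one zero, which we place at $\xi=0$.

We also need
\begin{equation}\label{prof2}
0<F\le P,\qquad \delta F\le P/8 .
\end{equation}
Let $H=(B_-+1/B_-)/2$. Since $1-\eps=(B_--1)(B_-+2)/B_-$, we have $H-1\le(1-\eps)/2$. Therefore $B(HP+\eps/2)\le B(3-B^2)/2\le1$, and
\[
\tfrac12\lambda P-F=\frac{\eps}{B}\big[1-B(HP+\eps/2)\big]\ge0 .
\]
Now \eqref{prof2} follows from $\lambda<2$ and $\delta\lambda\le1/4$.

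\subsection{The stability theorem}

Write $(\bar R,\bar v,\bar B)$ for the shock profile and $\|\cdot\|$ for the norm of $L^2\times H^1\times H^2$ on the line.

\medskip\noindent{\bf Theorem.} {\it For every $c>1$ there is $k_*(c)<k_{cr}(c)$ such that, for every $k>k_*(c)$, there are $N_0,C>0$ with the following property. If the initial data differ from $(\bar R,\bar v,\bar B)$ by a perturbation of norm $N\le N_0$, then \eqref{model} has a unique global solution. There is a $C^1$ shift $X(t)$ for which
\[
V=(r,u,b)=(R,v,B)(x,t)-(\bar R,\bar v,\bar B)(x-t-X(t))
\]
satisfies:

(a) $\displaystyle\sup_{t\ge0}\|V\|^2+\int_0^\infty\big(\|u_x\|_{L^2}^2+\|b_x\|_{H^1}^2+\dot X^2\big)dt\le CN^2$.

(b) $\|u\|_{L^\infty}+\|b\|_{W^{1,\infty}}+|\dot X|\to0$ as $t\to\infty$.

(c) There is $r_\infty(x)\in L^2$ with $\sup_y\|r(\cdot,t)-r_\infty\|_{L^2(y,y+1)}\to0$. There are arbitrarily small data for which $r_\infty\ne0$.

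(d) If $|r|,|u_x|,|b_{xx}|\le N_1$ initially, then $|r|\le C(N+N_1)$ for all time. For small $N+N_1$ the density therefore stays positive and bounded.}
\medskip

The theorem includes the case $c=1.5$, $k=2.5$ simulated in~\cite{Cal}. The restriction $c<2$ adopted there is not needed, because a monotonic shock has $\bar R\ge\eps/B_->0$ at every speed.

\section{Connection to a linear system for the fluxes}

For any solution of \eqref{model}, set
\begin{equation}\label{fluxdef}
\phi=R+v-1,\qquad \psi=v-\tfrac12(B^2-\eps^2),\qquad \theta=Q+B_x-\eps,\qquad w=B_t+B_x .
\end{equation}
The first three quantities are, up to sign, the fluxes in the shock frame. All four vanish on every translate of the shock. Differentiation gives, without approximation,
\begin{equation}\label{lin}
\phi_t=\psi_x,\qquad \psi_t=-Bw,\qquad \theta_t=w_x,\qquad Rw-\delta w_{xx}+B\phi_x-\theta_x=0 .
\end{equation}
This has the form of the linearized equations for the antiderivatives of a perturbation. The quantities \eqref{fluxdef} are local, however, which is why no mass condition will arise.

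In the rest of this section, $R$ and $B$ in \eqref{lin} are replaced by a monotonic profile, so that $\partial_t=-\partial_\xi$ on all coefficients. We construct quadratic forms $e,D,J$ such that
\begin{gather}
e_t+D=J_x,\label{id}\\
e\gtrsim\phi^2+\psi^2+\psi_x^2+\theta^2,\qquad D\gtrsim g(\phi^2+\psi^2+\theta^2)+\psi_x^2+w^2+w_x^2.\label{coer}
\end{gather}
Implicit constants may depend on $c$ and $k$.

\subsection{The energy identity}

Choose the weights
\begin{gather*}
\ell=\tfrac98s\in(0,\tfrac94),\qquad a=\exp(\ell/2),\qquad \omega=1/a,\qquad m=\frac{\ell s}{\ell+1},\qquad n=\tfrac1{64},\\
h=1/B,\qquad \Lambda=B+h',\qquad \varpi=\omega h,\qquad \chi=\frac{\omega}{\gamma+m},\qquad M=(\ell+1)\gamma a=a\gamma-a' .
\end{gather*}
The differentiation rules are
\begin{gather*}
R'=\gamma s,\qquad \ell'=-2\gamma\ell,\qquad a'=-\gamma\ell a,\qquad \gamma'=\gamma(\gamma-\rho),\\
h'=\gamma h,\qquad h''=(\gamma'+\gamma^2)h,\qquad m'=-2\gamma m\frac{\ell+2}{\ell+1}.
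\end{gather*}
Introduce $A=-h\psi$, $\beta=\omega A$, $\sigma=\phi+\psi$ and $Z=\theta-A_x+h'\phi$. The variable $Z$ isolates the undamped density mode. From \eqref{lin},
\begin{equation}\label{lin2}
w=A_t+\gamma A=a\beta_t+M\beta,\qquad Z_t=-h''\sigma,\qquad Rw-\delta w_{xx}-A_{xx}=Z_x-h''\phi-\Lambda\phi_x .
\end{equation}
We multiply the last equation by $\beta=-\varpi\psi$ and treat its two sides in turn.

For the right side, let $e_0=\varpi(\Lambda\phi^2/2-\phi Z)+\chi Z^2/2$. The equations for $\phi$ and $Z$ give
\begin{equation}\label{id1}
\partial_te_0+\beta(Z_x-h''\phi-\Lambda\phi_x)=[\varpi\psi(\Lambda\phi-Z)]_x-\tfrac12W+\tfrac12S\psi^2,
\end{equation}
where
\[
S=\omega'+\varpi'h'-\varpi h'',\qquad W=S\sigma^2-2(\varpi'-\chi h'')\sigma Z+\chi'Z^2 .
\]
The differentiation rules yield $sS=\omega\gamma\Sigma$, with $\Sigma=\ell s+(\ell-1)\gamma+\rho$. The choice of $m$ then diagonalizes $W$:
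\begin{equation}\label{W}
W=\omega\gamma\Big[\Sigma\,(h\sigma-\hat Z)^2+m\frac{\ell+3}{\ell+1}\hat Z^2\Big],\qquad \hat Z=\frac{Z}{\gamma+m}.
\end{equation}

For the left side, we use $A=a\beta$ and $a\beta_t=w-M\beta$ to find
\begin{align}
\beta(Rw-\delta w_{xx}-A_{xx})={}&\tfrac12\big[a(R\beta^2+\delta\beta_x^2)\big]_t+a\big[1+\delta\gamma(1+\tfrac\ell2)\big]\beta_x^2-\delta\ell\gamma\beta_x(w-M\beta)\nonumber\\
&+\tfrac12\big[(aR)'+2RM-a''-\delta M''\big]\beta^2-\big[\beta(A_x+\delta w_x)-\tfrac12(a'+\delta M')\beta^2\big]_x .\label{id2}
\end{align}
To control $w$ we use one more consequence of \eqref{lin}:
\begin{equation}\label{id3}
(\tfrac12\theta^2+\phi\psi_x)_t+Rw^2+\delta w_x^2-\psi_x^2=[w(\theta-B\phi+\delta w_x)]_x .
\end{equation}

Inserting \eqref{id2} in \eqref{id1} and adding $n$ times \eqref{id3} gives \eqref{id}, with
\begin{align*}
e&=e_0+\tfrac12a(R\beta^2+\delta\beta_x^2)+n(\tfrac12\theta^2+\phi\psi_x),\\
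J&=\varpi\psi(\Lambda\phi-Z)+\beta(A_x+\delta w_x)-\tfrac12(a'+\delta M')\beta^2+nw(\theta-B\phi+\delta w_x),\\
D&=\tfrac12W+a\big[1+\delta\gamma(1+\tfrac\ell2)\big]\beta_x^2-\delta\ell\gamma\beta_x(w-M\beta)+a\gamma U\beta^2+n(Rw^2+\delta w_x^2-\psi_x^2).
\end{align*}
The last equation of \eqref{lin} has been used only with the multiplier $\beta+nw$.

It remains to compute $U$. Since $S\psi^2=-[a's+(a\gamma)']\beta^2$,
\[
a\gamma U=a\gamma\big[R+\tfrac12s+\tfrac12\ell(R-s)\big]-\tfrac12(\delta M''-M').
\]
The quotient $M/g=(\ell+1)a/B$ depends on $B$ alone. Its first two $B$-derivatives are $aK_1/B^2$ and $aK_2/B^3$, where
\[
K_1=\ell^2+2\ell-1,\qquad K_2=\ell^3+4\ell^2-\ell+2>0 .
\]
With $\delta g''-g'=(R-s)g$ this gives $\delta M''-M'=a\gamma[(\ell+1)(R-s)+K_1\gamma(1+3\delta\rho)+K_2\delta\gamma^2]$, so
\[
U=s+\tfrac12R-\tfrac12K_1\gamma(1+3\delta\rho)-\tfrac12K_2\delta\gamma^2 .
\]

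\subsection{Positivity at every Mach number}

Put $\nu=nsa$ and note that $P=1-4\ell/9$. On $0<\ell<9/4$, elementary maximization gives
\begin{equation}\label{elem}
1\le a\le\min(1+\ell,\tfrac{16}5),\quad \nu\le\tfrac{s}{20}\le\tfrac1{10},\quad P\ell\le\tfrac9{16},\quad P\ell^2\le\tfrac34,\quad P(\ell+1)^3\le\tfrac{16}3 .
\end{equation}
By \eqref{prof1} and \eqref{prof2}, we also have $\gamma\le2P$ and $\delta\gamma\le P/4$.

{\it The form $e$.} Use $\psi_x=gA-BA_x$ and $A_x=\theta-Z+h'\phi$, and write $\hat\phi=h\phi$. Then
\[
2e=n(\theta-B\phi)^2+\delta a\beta_x^2+\omega\Big\{RA^2+2\nu\gamma\hat\phi A+[s+\gamma-\nu(s+2\gamma)]\hat\phi^2-2(1-\nu)\hat\phi Z+\frac{Z^2}{\gamma+m}\Big\}.
\]
After completing the squares in $A$ and $Z$ inside the braces, the coefficient of $\hat\phi^2$ is
\[
(1-\nu)s-(1-\nu)^2m-\nu^2\gamma(1+\gamma/R)\ge\frac{0.9\,s}{\ell+1}-6\nu^2\ge(0.27-0.03)s>0 .
\]
This proves the first bound in \eqref{coer}.

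{\it The form $W$.} By \eqref{prof1},
\[
\tau\Sigma\ge\tfrac12\ell s+(\ell-1)F+P-s+\tfrac12\eps^2 .
\]
For $\ell\ge1$ the right side is at least $(3s/4-1)^2+\eps^2/2$. For $\ell<1$ it is at least $\ell-s+\eps^2/2$, because $F\le P$. Hence $\Sigma$ has a positive lower bound, and \eqref{W} gives $W\gtrsim g(\sigma^2+Z^2)$.

{\it The rest of $D$.} We have $\psi_x=-B(a\beta_x-M\beta)$ and $\delta^2\ell^2\gamma^2/(4nR)\le P\ell^2\le3a/4$. Young's inequality gives
\begin{align*}
n\psi_x^2&\le\tfrac15a\beta_x^2+2\nu(\ell+1)^2a\gamma^2\beta^2,\\
|\delta\ell\gamma\beta_xw|&\le\tfrac{24}{25}nRw^2+\tfrac{25}{32}a\beta_x^2,\\
|\delta\ell\gamma M\beta\beta_x|&\le a\delta\gamma(1+\tfrac\ell2)\beta_x^2+\frac{\ell^2(\ell+1)^2}{4+2\ell}a\delta\gamma^3\beta^2 .
\end{align*}
Consequently
\[
D\ge\tfrac12W+\tfrac3{160}a\beta_x^2+\tfrac1{25}nRw^2+n\delta w_x^2+a\gamma\big(s+\tfrac12P+\tfrac14\eps^2-T\big)\beta^2,
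\]
where
\[
T=\tfrac12K_1\gamma(1+3\delta\rho)+K_3\delta\gamma^2+K_4\gamma,\qquad K_3=\frac{K_2}2+\frac{\ell^2(\ell+1)^2}{4+2\ell},\qquad K_4=2\nu(\ell+1)^2 .
\]
The second bound in \eqref{coer} follows once we show $T\le s+P/2$. Since $K_3\le1+\ell^2(\ell+9/4)\le1+9\ell^2/2$, the bounds \eqref{elem} imply
\[
PK_3\le1+\tfrac83\ell,\qquad PK_4\le\tfrac16s .
\]

Suppose first that $\rho\ge0$. Then $\gamma\le P$, $\delta\gamma\le P/8$ and $0<\gamma(1+3\delta\rho)=F+2\rho\delta\gamma\le5P/4$. Hence
\[
T\le T_1:=P\big[\tfrac58\max(K_1,0)+\tfrac18+\tfrac13\ell\big]+\tfrac16s .
\]
If $K_1\le0$, then $\ell<1/2$ and $T_1<s+P/2$. If $K_1>0$, then
\[
s+\tfrac12P-T_1=\tfrac5{18}(\ell-\tfrac65)^2(\ell+\tfrac{12}5)+\big(\tfrac{17}{216}\ell^2-\tfrac{47}{540}\ell+\tfrac1{25}\big)>0,
\]
because the last quadratic has negative discriminant. Thus $T_1<s+P/2$ for every $\ell$.

Suppose next that $\rho<0$. Then \eqref{prof1} forces $s>R>P$, so $\ell>3/4$ and $K_1>0$. With $y=1/\tau\in(1,2)$ we have $\gamma=yF$, and \eqref{prof2} gives
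\[
T\le F\Phi(y),\qquad \Phi(y)=(\tfrac32-y)K_1+y^2(\tfrac18+\tfrac13\ell)+yK_4 .
\]
The function $\Phi$ is convex. At the endpoints, $0<P\Phi(1)\le T_1$ and
\[
P\Phi(2)\le P(1+\tfrac13\ell-\tfrac12\ell^2)+\tfrac13s\le P+\tfrac13s\le s+\tfrac12P .
\]
So $T\le s+P/2$ in this case too, and \eqref{coer} is proved.

\section{Nonlinear stability}

We return to solutions $(R,v,B)$ of \eqref{model}, with bars denoting the profile. We take $\delta\le\delta_{cr}$ until Section IV\,C. Our plan is to use $e$ near the shock and the physical energy far from it. In the latter region, the cubic terms that dissipation cannot control cancel exactly.

\subsection{The shock layer}

The third equation of \eqref{model} can be written as
\[
B_t=(R-\delta\partial_x^2)^{-1}(B_{xx}-Bv_x).
\]
The inverse maps $L^2$ to $H^2$ whenever $R$ is $L^2$-close to a translate of $\bar R$. Thus \eqref{model} is a smooth ordinary differential equation in a uniform $\|\cdot\|$-neighborhood of the translates of the shock. It has a unique solution, smooth in $t$, for as long as the solution stays in that neighborhood.

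Let $\xi=x-t-X(t)$, and fix $X$ by requiring $b=0$ at $\xi=0$. Since $g(0)>0$, the implicit function theorem applies while $\|V\|$ is small. It gives $\|V(0)\|\lesssim N$ and $\dot X=-(w/B_x)|_{\xi=0}$. With the last equation of \eqref{lin}, this yields
\begin{equation}\label{shift}
|\dot X|\lesssim\|w\|_{H^1(|\xi|<1)}\le\|w\|_{H^1}\lesssim\|V\| .
\end{equation}

Let $|V|^2=r^2+u^2+u_x^2+b^2+b_x^2+b_{xx}^2$ and $\kappa={\rm sech}(\vartheta\xi)$, where $0<\vartheta\le\min(1,\mu/2)$ will be chosen small. Define
\[
\cL=\int g|V|^2+\dot X^2,\qquad \cK=\int|\kappa'||V|^2,\qquad \Delta=\|u_x\|_{L^2}^2+\|b_x\|_{H^1}^2+\|b_t\|_{H^1}^2,\qquad \cD=\cL+\cK+\Delta .
\]
Constants are independent of $\vartheta$ unless written $C_\vartheta$. We write $\cR$ for any remainder bounded by $[o(1)+C_\vartheta\|V\|]\cD$, where $o(1)\to0$ as $\vartheta\to0$. We have
\begin{equation}\label{aux}
\int\kappa|V|^2\le C_\vartheta\cD,\qquad \|w\|_{H^1}^2\lesssim\cD,\qquad \int(1-\kappa+|\kappa'|)\,g\,(|V|^2+\dot X^2)=\cR .
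\end{equation}
The first bound follows from $\kappa\le C_\vartheta(g+|\kappa'|)$, and the second from $w=b_t+b_x+g\dot X$. For the third, note that $|\kappa'|\le\vartheta$, and that $1-\kappa\le\vartheta/2$ for $|\xi|\le\vartheta^{-1/2}$. For larger $|\xi|$ we have $|\kappa'|\gtrsim\vartheta^{3/2}e^{-\vartheta|\xi|}$, so $g\le o(1)|\kappa'|$ there.

We first show that the fluxes control $V$ in the layer. By \eqref{fluxdef},
\begin{equation}\label{FV}
\phi=r+u,\qquad \psi=u-\bar Bb-\tfrac12b^2,\qquad \theta=q+b_x,\qquad q:=Q-\bar Q=\bar Rb+Br-\delta b_{xx}.
\end{equation}
Eliminating $r$ and $u$ from the linear terms gives
\[
(\delta\partial_x-\tau)(\partial_x+\rho)b=\delta b_{xx}-b_x-f'(\bar B)b=\bar B(\phi-\psi)-\theta+rb-\tfrac12\bar Bb^2=:\Gamma .
\]
Let $y=b_x+\rho b$. Multiply $\delta y_x-\tau y=\Gamma$ by $-gy$, multiply $b_x+\rho b=y$ by $gb\,{\rm sgn}\,\xi$, and integrate. Since $b=0$ at $\xi=0$,
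\[
\int g(1+\tfrac12\delta\rho)y^2\le\int g|y\Gamma|,\qquad \tfrac32\int g|\rho|b^2\le\int g|by| .
\]
Here $1+\delta\rho/2\ge3/4$, and $|\rho|\gtrsim1$ for $|\xi|\ge1$. On $|\xi|\le1$, integration from $\xi=0$ bounds $b$ by $y$ in $L^2$. Hence $\int g(b^2+b_x^2+b_{xx}^2)\lesssim\int g\Gamma^2$. We recover $u,u_x,r$ from \eqref{FV} and absorb the quadratic terms, which are $O(\|V\||V|)$. Together with \eqref{coer}, \eqref{shift} and \eqref{aux}, this gives
\begin{equation}\label{local}
\cL\lesssim\int\kappa D+\cR .
\end{equation}

Next we apply the calculation of Section III to the true fluxes, which satisfy
\begin{equation}\label{forced}
\phi_t=\psi_x,\quad \psi_t=-\bar Bw-bw,\quad \theta_t=w_x,\quad \bar Rw-\delta w_{xx}+\bar B\phi_x-\theta_x=-rw-b\phi_x .
\end{equation}
The last equation holds in $H^{-1}$ and is tested only against $\kappa(\beta+nw)\in H^1$, so the available regularity suffices. Three kinds of extra terms appear in $\frac{d}{dt}\int\kappa e$.

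The term $bw$ contributes at most $C\|V\|\int\kappa|V|(|w|+|w_x|)$. The motion of the weights with $X$ contributes at most $C|\dot X|\int\kappa|V|^2$. The last equation contributes $-\int\kappa(\beta+nw)(rw+b\phi_x)$. Here we use $\|rw\|_{L^2}\lesssim\|V\|\|w\|_{H^1}$, and we integrate the term with $\phi_x$ by parts, using $\|b\|_{W^{1,\infty}}\lesssim\|V\|$. By \eqref{shift} and \eqref{aux} all three contributions are remainders, so
\begin{equation}\label{near}
\frac{d}{dt}\int\kappa e=-\int\kappa D-\int\kappa'(e+J)+\cR .
\end{equation}

\subsection{The far field - Energy considerations}

Let $G$ denote any term bounded by $Cg(|V|+|\dot X|)$, and let $p=q+u_x/B$. Subtracting the profile equations from \eqref{model} gives
\begin{align}
u_t&=-(\bar Bb+\tfrac12b^2)_x+G, & u_{xt}&=-(Bb_x)_x+G=-Bb_{xx}-b_x^2+G,\label{p1}\\
Rb_t-\delta b_{xxt}&=b_{xx}-Bu_x+G, & p_t&=-b_x^2/B-u_xb_t/B^2+G.\label{p2}
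\end{align}
Define
\[
e_1=\tfrac12(u^2+Rb^2+\delta b_x^2),\quad e_2=\tfrac12p^2,\quad e_3=\tfrac12(u_x^2+\bar Rb_x^2+\delta b_{xx}^2),\quad e_4=u_x(\bar Rb-\delta b_{xx}).
\]
Since $R_t=u_x+O(g)$, we find
\begin{equation}\label{phys}
\partial_te_1+\big[u(\bar Bb+\tfrac12b^2)-bb_x-\delta bb_{xt}\big]_x=-b_x^2+G|V|,\qquad \partial_te_2=-p\Big(\frac{b_x^2}{B}+\frac{u_xb_t}{B^2}\Big)+G|V| .
\end{equation}
Similarly,
\begin{align*}
\frac{d}{dt}\int e_3&=\int\big(-b_{xx}^2+rb_tb_{xx}-u_xb_x^2-\bar R'b_xb_t\big)+O(\cL),\\
\frac{d}{dt}\int e_4&=\int\big(-Bu_x^2+u_xb_{xx}+B\bar Rb_x^2+\delta Bb_{xx}^2-ru_xb_t+\delta b_x^2b_{xx}\big)+O(\cL).
\end{align*}
Each cubic source term has integral $O(\|V\|\Delta)$, as one sees by putting a factor $b_x$ or $b_t$ in $L^\infty$. The term with $\bar R'$ is $O(\sqrt{\cL\Delta})$. The first equation of \eqref{p2} gives $\|b_t\|_{H^1}^2\lesssim\|b_{xx}\|_{L^2}^2+\|u_x\|_{L^2}^2+\cL$. Moreover,
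\begin{equation}\label{rp}
Br=p-u_x/B-\bar Rb+\delta b_{xx}.
\end{equation}
For a small fixed $\eta>0$, the functional $E_1=\int(e_1+e_2+e_3+\eta e_4)$ is therefore equivalent to $\|V\|^2$ and satisfies
\begin{equation}\label{E1}
\dot E_1+c_1\Delta\le C_1\cL+\cR,\qquad c_1,C_1>0 .
\end{equation}

To control $\cL$, we set
\[
E_2=\int\big[\kappa e+(1-\kappa)(\alpha e_1+\tilde\alpha e_2)\big],
\]
where $\alpha,\tilde\alpha\ge0$ are constant on each half-line $\pm\xi>0$. The weights are $C^1$, because $1-\kappa$ vanishes to second order at $\xi=0$. From \eqref{aux}, \eqref{near} and \eqref{phys},
\[
\dot E_2\le-\int\kappa D-\int\kappa'\Big\{e+J-\alpha\big[e_1-u(\bar Bb+\tfrac12b^2)+bb_x+\delta bb_{xt}\big]-\tilde\alpha e_2\Big\}+\cR .
\]
Inside the braces, cubic terms and terms with a factor $O(g)$ produce remainders. So do terms with a factor $d$ among $u_x,b_x,b_{xx},b_{xt},w,w_x$, because
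\[
\int|\kappa'|(|V||d|+d^2)\lesssim\vartheta^{1/2}\cD .
\]
We discard all of these and replace the coefficients by their limits on each half-line. What remains of $2(e+J)$ is
\[
\omega\big[(\phi-h\theta)^2-2\bar BA(\phi-h\theta)+\bar RA^2\big]+n_1\theta^2,\qquad n_1=\omega(1/m-1/s)+n>0 .
\]
To the same accuracy, \eqref{FV} gives $\theta=p$, $\phi-h\theta=u-h\bar Rb$ and $A=b-hu$. Hence
\[
\dot E_2\le-\int\kappa D-\tfrac12\int\kappa'\,\Pi+\cR,
\]
where
\[
\Pi=\omega\Big[\Big(3+\frac{\bar R}s\Big)(u^2+\bar Rb^2)-2\Big(1+\frac{3\bar R}s\Big)\bar Bub\Big]-\alpha\,(u^2+\bar Rb^2-2\bar Bub)+(n_1-\tilde\alpha)p^2 .
\]

Behind the shock, $\kappa'>0$ and the end state has $\bar R<s$. There we choose $\alpha=\omega(1+3\bar R/s)$ and $\tilde\alpha=0$, so that
\[
\Pi=2\omega(1-\bar R/s)(u^2+\bar Rb^2)+n_1p^2
\]
is positive definite. Ahead of the shock, $\kappa'<0$ and the end state has $\bar R>s$. The form multiplying $\alpha$ is then positive definite, so $\Pi$ is negative definite once $\alpha=\tilde\alpha$ is large. On both sides, $\kappa'\Pi\gtrsim|\kappa'|(u^2+b^2+p^2)$. By \eqref{local} and \eqref{rp},
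\begin{equation}\label{E2}
\dot E_2+c_2(\cL+\cK)\le\cR,\qquad c_2>0 .
\end{equation}

Let $E=E_2+c_2E_1/(2C_1)$. Since $-C\|V\|^3\le E_2\le C\|V\|^2$, the functional $E$ is equivalent to $\|V\|^2$. Equations \eqref{E1} and \eqref{E2} give $\dot E+2c_3\cD\le\cR$, with $c_3>0$ independent of $\vartheta$. We first fix $\vartheta$ small and then restrict $\|V\|$, to obtain
\begin{equation}\label{lyap}
\dot E+c_3\cD\le0 .
\end{equation}
By continuation, sufficiently small data give a global solution with
\begin{equation}\label{glob}
\sup_{t\ge0}\|V\|^2+\int_0^\infty\cD\,dt\le CN^2 .
\end{equation}
This proves (a) for every monotonic shock.

\subsection{Oscillatory shocks}

Take $\delta$ slightly larger than $\delta_{cr}$. Keep $g$, $\kappa$, $\alpha$, $\tilde\alpha$ and the forms $e,D,J$ of the critical profile $(R^0,v^0,B^0)$, but measure $V$ from the oscillatory profile, normalized by $\bar B(0)=B^0(0)$.

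The two equilibria of \eqref{ode} are hyperbolic and independent of $\delta$, and the stable manifold of the saddle depends continuously on $\delta$. The profiles therefore converge on compact sets and have uniform exponential tails. With $\mu$ chosen small enough at the outset,
\[
|\partial_\xi^j(\bar B-B^0)|\le\zeta e^{-\mu|\xi|}\quad(0\le j\le3),\qquad |\delta-\delta_{cr}|\le\zeta,
\]
where $\zeta\to0$ as $\delta\to\delta_{cr}$. In particular $\inf\bar R>0$.

The preceding argument changes in three places. In \eqref{forced}, $r$ and $b$ become $R-R^0$ and $B-B^0$, and there is an extra term $(\delta-\delta_{cr})w_{xx}$, which we integrate by parts once. In the bound for $G$, the factor $g$ becomes $g+\zeta e^{-\mu|\xi|}$. Finally, the relations \eqref{FV}, written with the critical coefficients, acquire errors $O(\zeta|V|)$. Since $e^{-\mu|\xi|}\le\kappa$, each change costs at most $C_\vartheta\zeta\cD$ by \eqref{aux}. With $\vartheta$ fixed, \eqref{lyap} and \eqref{glob} persist for small $\zeta$. This defines $k_*(c)<k_{cr}(c)$ and completes (a).

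\subsection{Long-time behavior}

The function $\|u_x\|_{L^2}^2+\|b_x\|_{H^1}^2$ is integrable in time and has bounded derivative, so it tends to zero. Interpolation with \eqref{glob} gives the uniform decay of $u$, $b$ and $b_x$. The functions $w$ and $B_x$ are bounded and uniformly Lipschitz in $t$ with values in $H^1$. Hence $\dot X=-(w/B_x)|_{\xi=0}$ is uniformly continuous. It is also square integrable, so it tends to zero. This proves (b).

For (c), we integrate the equation for $p$ in \eqref{p2} at fixed $x$. Its quadratic terms have norm $O(N^2)$ in $L^1_tL^2_x$. Since $\xi_t\le-1/2$, the first factor on the right of
\[
\Big(\int_{t_0}^\infty|G|\,dt\Big)^2\le C\int_{t_0}^\infty e^{-\mu|\xi|}dt\int_{t_0}^\infty e^{-\mu|\xi|}(|V|^2+\dot X^2)\,dt
\]
is bounded uniformly in $x$. The $x$-integral of the second factor is at most $C\int_{t_0}^\infty\cD\,dt$. Thus $p$ converges in $L^2$ to some $p_\infty$. At each fixed $x$ we have $B\to B_-$. By \eqref{rp}, the decay just proved and dominated convergence, (c) holds with $r_\infty=p_\infty/B_-$.

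To see that this limit need not vanish, take $u=b=0$ and $r\not\equiv0$ supported in $x<-L$. The same estimates give
\[
\|p_\infty-p(\cdot,0)\|_{L^2(x<-L)}\le C\big(N+e^{-\mu L/2}\big)N .
\]
Since $\|p(\cdot,0)\|_{L^2}\gtrsim N$, we have $r_\infty\neq0$ for large $L$ and small $N$.

For (d), we read \eqref{p1} and \eqref{p2} as ordinary differential equations for $u_x,b_{xx},p$ at almost every fixed $x$. Let $Y=u_x^2+\delta b_{xx}^2+p^2-\eta u_xb_{xx}$ with $\eta>0$ small. The terms linear in $u_x$ and $b_{xx}$ contribute a negative definite form in these two variables to $Y_t$. By \eqref{rp}, $|V|^2\lesssim Y+N^2$ and $R^2\lesssim1+Y$. Young's inequality then gives
\[
Y_t\le C\big(e^{-\mu|\xi|}+j\big)Y+C\big(j+N^2e^{-\mu|\xi|}\big),\qquad j=\|b_t\|_{L^\infty}^2+\|b_x\|_{L^\infty}^2 .
\]
We have $\int_0^\infty j\,dt\le CN^2$ and $\int_0^\infty e^{-\mu|\xi|}dt\le C$. Gronwall's inequality yields $Y\le C(N+N_1)^2$, and \eqref{rp} gives (d). The theorem is proved.

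\section{Conclusions \& Future Challenges}

We have shown that all monotonic shocks of the damped Adlam-Allen model are nonlinearly stable, whatever their strength, and that the onset of oscillations at $k_{cr}$ is not a stability boundary. The result concerns the full equations and arbitrary small perturbations in $L^2\times H^1\times H^2$. The velocity and the field relax to the shifted shock. The density relaxes only up to a stationary remainder, and part (c) shows that this qualification cannot be removed.

The threshold $k_*(c)$ comes from a perturbation argument and is not explicit. In particular, the theorem does not settle the strongly oscillatory cases $k=0.03$ and $k=0.3$ of~\cite{Cal}. It would be interesting to combine the identity \eqref{id} with the weighted Poincar\'e inequalities developed for oscillatory KdVB shocks~\cite{CEKS,CES}. Decay rates, large perturbations and stability under transverse perturbations also remain open.

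\begin{thebibliography}{99}
\bibitem{AA} J. H. Adlam and J. E. Allen, Phil. Mag. {\bf 3}, 448 (1958).
\bibitem{TK} D. A. Tidman and N. A. Krall, {\it Shock Waves in Collisionless Plasmas} (Wiley, New York, 1971).
\bibitem{Allen2020} J. E. Allen, D. J. Frantzeskakis, N. I. Karachalios, P. G. Kevrekidis and V. Koukouloyannis, Phys. Rev. E {\bf 102}, 013209 (2020).
\bibitem{Yang} S. Yang, M. Calabrese, V. Koukouloyannis and P. G. Kevrekidis, On the Riemann problem for the Adlam-Allen model, arXiv:2605.22610.
\bibitem{Cal} M. Calabrese, V. Koukouloyannis, S. S. Abbas, G. Abbas and P. G. Kevrekidis, Hydromagnetic shock waves in a cold weakly collisional plasma, arXiv:2502.15046.
\bibitem{BS} J. L. Bona and M. E. Schonbek, Proc. Roy. Soc. Edinburgh A {\bf 101}, 207 (1985).
\bibitem{Pego} R. L. Pego, Trans. Amer. Math. Soc. {\bf 291}, 353 (1985).
\bibitem{Khodja} M. Khodja, Ph.D. thesis, University of Michigan (1989).
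\bibitem{BBHY} B. Barker, J. C. Bronski, V. M. Hur and Z. Yang, Asymptotic stability of sharp fronts: analysis and rigorous computation, J. Differential Equations (2025).
\bibitem{CEKS} G. Chen, N. Eun, M.-J. Kang and Y. Shen, Uniform stability of oscillatory shocks for KdV-Burgers equation, arXiv:2602.22652.
\bibitem{CES} G. Chen, N. Eun and Y. Shen, $L^2$-asymptotic stability of oscillatory shocks for KdV-Burgers equation under large perturbations, arXiv:2612.26440.
\bibitem{MN} A. Matsumura and K. Nishihara, Japan J. Appl. Math. {\bf 2}, 17 (1985).
\bibitem{Goodman} J. Goodman, Arch. Ration. Mech. Anal. {\bf 95}, 325 (1986).
\bibitem{VY} A. F. Vasseur and L. Yao, Commun. Math. Sci. {\bf 14}, 2215 (2016).
\bibitem{HH} L. He and F. Huang, Nonlinear stability of large amplitude viscous shock wave for general viscous gas, arXiv:1910.08939.
\bibitem{KV} M.-J. Kang and A. F. Vasseur, J. Eur. Math. Soc. {\bf 23}, 585 (2021).
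\bibitem{NS1} Orbital stability and an explicit asymptotic shift formula for isentropic Navier-Stokes shocks of arbitrary strength under large perturbations, arXiv:2612.40865.
\bibitem{NS2} Orbital stability and the vanishing viscosity limit for barotropic Navier-Stokes shocks of arbitrary strength, arXiv:2612.44982.
\bibitem{MZ} C. Mascia and K. Zumbrun, Arch. Ration. Mech. Anal. {\bf 172}, 93 (2004).
\bibitem{BHLZ} B. Barker, J. Humpherys, G. Lyng and K. Zumbrun, Quart. Appl. Math. {\bf 76}, 531 (2018).
\bibitem{SK} Y. Shizuta and S. Kawashima, Hokkaido Math. J. {\bf 14}, 249 (1985).
\bibitem{Hum} J. Humpherys, Spectral stability for strong ideal-gas shock layers, arXiv:2610.22660.
\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovskii and N. S. Piskunov, Bull. Moscow Univ. Math. Mech. {\bf 1}, 1 (1937).
\end{thebibliography}

\end{document}
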